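\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\te}{\tilde{\eta}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Large deviations in Montgomery's range]{Large deviations of the
logarithm of the Riemann zeta-function and its iterated integrals
in Montgomery's range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1/2<\s<1$, the tails of $\log\zeta(\s+it)$ are known to follow the
random Euler product down to probability $\exp(-c\log T/\log\log T)$.
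We prove a lower bound with the constant predicted by the model down to
probability $T^{-c}$, at some level in every window $[\tau,C\tau]$, and the
corresponding lower bound for moments. We show that the known asymptotic
formula extends by every constant factor if and only if a weak form of
Ruzsa's conjecture on divisors holds. We also construct a tiny perturbation
of the primes for which it does not extend.
\end{abstract}

\maketitle

\section{\textbf{Introduction and statement of main results}}

\subsection{Introduction}

By a theorem of Bohr and Jessen \cite{BJ}, $\log\zeta(s)$ has a limiting
distribution on each vertical line to the right of the critical line. How far
into its tails this law describes $\zeta$ at height $T$ is closely tied to
the maximal order of $\zeta$. This paper concerns the farthest part of the
tails.

Fix $1/2<\s<1$, $m\in\ZZ_{\ge0}$ and $\alpha\in[-\pi,\pi]$. Put
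$\te_0=\log\zeta$ and $\te_m(\s+it)=\int_\s^\infty\te_{m-1}(u+it)\,du$. Let
the $X(p)$ be independent and uniform on the unit circle, and write
\[
\xi(t)=\Re e^{-i\alpha}\te_m(\s+it),\qquad
\xi(X)=\Re e^{-i\alpha}\sum_p
\frac{\operatorname{Li}_{m+1}(X(p)p^{-\s})}{(\log p)^m},
\]
\[
\Psi(\tau)=\PP(\xi(X)>\tau),\qquad F(s)=\EE\,e^{s\xi(X)}.
\]
We denote by $\PP_T$ and $\PP_T^*$ the uniform probability measures on
$[T,2T]$ and $[-T,T]$, and by $\EE_T$ the mean over $[T,2T]$. Throughout,
$T$ is large and
\begin{gather*}
\ell=\log\log T,\qquad k=\frac{\log T}{\ell},\qquad
\tau_0=\frac{(\log T)^{1-\s}}{\ell^{m+1}},\qquad
\kappa_0=(\log T)^\s\ell^m,\\
\tau_1=\ell^{1-\s}\tau_0,\qquad \kappa_1=\ell^\s\kappa_0.
\end{gather*}

For $m=0$, Hattori and Matsumoto \cite{HM} found the asymptotic behavior of
$\log\Psi$, and Lamzouri \cite{La} showed that
$\log\PP_T(\xi>\tau)\sim\log\Psi(\tau)$ when $\tau\to\infty$ and
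$\tau=o(\tau_0)$. Lamzouri, Lester and Radziwi\l\l\ \cite{LLR} removed the
logarithms in a slightly shorter range. Our starting point is the following
result.

\begin{theorem*}[Endo, Inoue and Mine {\cite[Theorem 2]{EIM}}]
There is $a>0$ such that, for large $\tau\le a\tau_0$,
\[
\PP_T(\xi>\tau)=\Psi(\tau)\Bigl(1+O\bigl(\kappa_0^{-1}
\tau^{\frac{\s}{1-\s}}(\log\tau)^{\frac{m+\s}{1-\s}}\bigr)\Bigr).
\]
\end{theorem*}

We have $-\log\Psi(\tau_0)\asymp k$ and $-\log\Psi(\tau_1)\asymp\log T$.
So the model is expected to remain valid up to a multiple of $\tau_1$. For
$m=0$ this is the size of Montgomery's $\Omega$-result \cite{Mo}, which he
conjectured to be the true maximal order. The range between $\tau_0$ and
$\tau_1$ is singled out in \cite{La,LLR,EIM}. In it, the Dirichlet
polynomials that detect large values are longer than $T$, and the mean value
theorem no longer applies. Aistleitner \cite{Ai} gave lower bounds for the
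measure of values of size $\tau_1$, but not with the constant of the model.
For recent $\Omega$-results in directions with $\cos\alpha>0$, see \cite{YZ}.

\subsection{Statement of main results}

Our first theorem gives the predicted constant as a lower bound throughout
this range.

\begin{theorem}\label{T1}
For every $\e>0$ there are $c,C>0$, depending on $\s,m,\e$, such that the
following statements hold for large $T$.
\begin{enumerate}
\item[(i)] For every real $\kappa$ with $\kappa_0\le\kappa\le c\kappa_1$,
\[
\frac1{2T}\int_{-T}^Te^{\kappa\xi(t)}\,dt\ge F(\kappa)^{1-\e}.
\]
\item[(ii)] For every $\tau$ with $\tau_0\le\tau\le c\tau_1$, there is
$x\in[\tau,C\tau]$ such that
\[
\PP_T^*(\xi>x)\ge\Psi(x)^{1+\e}.
\]
\end{enumerate}
\end{theorem}

For $m=0$, part (i) covers positive and negative real moments of
$|\zeta(\s+it)|$ of order up to $c(\log T\log\log T)^\s$. Lamzouri
\cite[Theorem 1.5]{La} proved a more precise lower bound for even integral
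orders $O((\log T)^\s)$. By \cite[Remark 2]{La}, our range is conjecturally
the full one, apart from the value of $c$.

The proof also reduces the logarithmic asymptotic formula to its upper half.

\begin{corollary}\label{C1}
Let $\tau/\tau_0\to\infty$ and $\tau=o(\tau_1)$. Suppose that for every fixed
$K$ we have $\PP_T^*(\xi>x)\le\Psi(x)^{1-o(1)}$ uniformly for
$\tau/K\le x\le K\tau$. Then $\PP_T^*(\xi>\tau)=\Psi(\tau)^{1+o(1)}$.
\end{corollary}

Next we identify the arithmetic content of the upper bound. For an integer
$M\ge1$ put $N=\prod_{p\le y}p^M$, and let $D(y;M,\e)$ be the number of
divisors of $N^2$ in $[N,N+N^{1-\e}]$.

\begin{theorem}\label{T2}
The following statements are equivalent.
\begin{enumerate}
\item[(A)] For all fixed $M$ and $\e>0$, we have
$\log D(y;M,\e)=o(\pi(y))$ as $y\to\infty$.
\item[(B)] For all fixed $\s,m,\alpha$ and $K\ge1$, we have
$\PP_T(\xi>\tau)\sim\Psi(\tau)$ uniformly for $\tau_0/K\le\tau\le K\tau_0$.
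\item[(C)] For $\alpha=0$, some pair $(\s,m)$ and every fixed $K\ge1$, we have
$\PP_T(\xi>\tau)\le\Psi(\tau)^{1-o(1)}$ uniformly for
$\tau_0/K\le\tau\le K\tau_0$.
\end{enumerate}
\end{theorem}

Ruzsa conjectured (see \cite{ER}) that an integer $n$ has $O_\e(1)$ divisors
in $[\sqrt n,\sqrt n+n^{1/2-\e}]$. This gives $D(y;M,\e)=O_\e(1)$, which is
much more than (A). A proof of Ruzsa's conjecture is announced in the recent
preprint \cite{SA}, which we have not checked. Granting it, Theorem \ref{T2}
extends the asymptotic formula of Endo, Inoue and Mine to
$\tau\le\omega(T)\tau_0$ for some $\omega(T)\to\infty$. None of our three
theorems depends on \cite{SA}.

The last theorem shows that the usual lower bounds for linear forms in
logarithms cannot replace (A). For a finitely supported integer vector
$v=(v_p)$ put
\[
\Lambda(v)=\sum_pv_p\log p,\qquad R(v)=\prod_{v_p\ne0}p|v_p|.
\]

\begin{theorem}\label{T3}
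Let $0<\delta<1$. There are positive numbers $\lambda_p$ with
$|\lambda_p-\log p|\le\exp(-p^{1-\delta})$ and the following properties.
\begin{enumerate}
\item[(i)] For all $v\neq0$, we have
$|\sum_pv_p\lambda_p|\gg R(v)^{-8}\min(1,|\Lambda(v)|)$.
\item[(ii)] Define $\te_{m,\lambda}$ like $\te_m$, starting from
$\zeta_\lambda(s)=\prod_p(1-e^{-\lambda_ps})^{-1}$. For all $\s,m$ there is
$C$ such that, for large $T$ and $2\le\tau/\tau_0\le\ell$,
\[
\PP_T^*\bigl(\Re\te_{m,\lambda}(\s+it)>\tau\bigr)
\ge\exp\bigl(-Ck\log^2(\tau/\tau_0)\bigr).
\]
\end{enumerate}
\end{theorem}

Here $\zeta_\lambda/\zeta$ is holomorphic and zero-free for $\Re s>0$. The
model predicts an exponent of order $k(\tau/\tau_0)^{1/(1-\s)}$, so it fails
for $\zeta_\lambda$ once $\tau/\tau_0$ exceeds a constant. Yet (i) implies
$|\sum v_p\lambda_p|\gg(\prod p^{|v_p|})^{-9}$, and an inequality of this
kind is the only Diophantine input of \cite{EIM}. In this sense their range
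is optimal.

\subsection{Outline of the paper}

Section \ref{S2} collects known estimates. Section \ref{S3} contains a
positivity principle, from which Theorem \ref{T1} follows in Section
\ref{S4}. In Section \ref{S5} we evaluate moment-generating functions under
(A). Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{S6} and
\ref{S7}.

\subsection{Some remarks}

\begin{itemize}
\item[(i)] We fall short of the conjectured asymptotic formula up to
$c\tau_1$. We prove no matching upper bound there, and Theorem \ref{T1}(ii)
gives one level in each window rather than every level.

\item[(ii)] Discarding off-diagonal terms by positivity is the basis of the
long resonators of \cite{Ai,BS,AMM}. We apply it to the exponential tilt
itself. We do not try to locate the mass of the tilted measure: wherever it
lies, Chernoff's inequality compares it favorably with the model. A shift of
$t$ by $O(1/\ell)$ then treats all directions without loss.

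\item[(iii)] Truncating exponential series on successive blocks of primes,
as in Section \ref{S5}, follows Harper \cite{Ha} and Radziwi\l\l\ and
Soundararajan \cite{RS}. The passage from complex moments to tails follows
\cite{EIM}. The matrices in Section \ref{S7} are those of expander codes
\cite{SS}.
\end{itemize}

\section{\textbf{The random model and Dirichlet polynomials}}\label{S2}

Constants may depend on $\s$ and $m$. Put $f=\log F$ and
$a_p=p^{-\s}(\log p)^{-m}$, and note that $\kappa_0\tau_0=k$. By
\cite[Proposition 6.1, Corollary 8.4]{EIM} there are $\gamma,\beta>0$ such
that, uniformly for $\ell^{-1}\le L\le\ell^2$,
\begin{equation}\label{model}
f(L^\s\kappa_0)\sim\gamma Lk,\qquad
-\log\Psi(L^{1-\s}\tau_0)\sim\beta Lk.
\end{equation}
Chernoff's inequality reads $\Psi(x)\le F(\kappa)e^{-\kappa x}$ for
$\kappa\ge0$. If $\tau\asymp\tau_0$ and $f'(\kappa)=\tau$, then
$\kappa\asymp\kappa_0$, $f''(\kappa)\ll1$, and
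\begin{equation}\label{saddle}
\Psi(\tau)\asymp\frac{F(\kappa)e^{-\kappa\tau}}{\kappa\sqrt{f''(\kappa)}}.
\end{equation}
Moreover, under the measure $e^{\kappa\xi(X)}d\PP/F(\kappa)$, the variable
$\xi(X)$ has a density that is $O(f''(\kappa)^{-1/2})$. See
\cite[Propositions 6.1, 7.2, 8.1]{EIM}.

For $y=B\log T$ with $B\ge1$, the prime number theorem gives
\begin{equation}\label{pnt}
\tau_0\ll\sum_{p\le y}a_p\ll B^{1-\s}\tau_0,\qquad
\sum_{p>y}a_p^2\ll B^{1-2\s}k\kappa_0^{-2}.
\end{equation}
Let $I_n$ be the modified Bessel functions, so that
$e^{z\cos\theta}=\sum_{n\in\ZZ}I_n(z)e^{in\theta}$. Higher prime powers
contribute $O(1)$ to $\xi(X)$, and $\log I_0(u)\le u^2/4$. Hence, for
$\kappa\ge0$,
\begin{equation}\label{trunc}
\sum_{p\le y}\log I_0(\kappa a_p)\ge
f(\kappa)-O(\kappa)-\kappa^2\sum_{p>y}a_p^2.
\end{equation}

For $Y\ge3$ define
\[
\phi_p(\theta)=\sum_{j\ge1,\ p^j\le Y}
\frac{\cos(j\theta-\alpha)}{j^{m+1}p^{j\s}(\log p)^m},\qquad
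\xi_Y=\sum_{p\le Y}\phi_p(\theta_p).
\]
A function of the angles $\theta_p$ is regarded as a function of $t$ through
$\theta_p=-t\log p$, and as a random variable through $e^{i\theta_p}=X(p)$.

\begin{lemma}\label{approx}
Fix $A,\delta>0$ and put $Y=(\log T)^A$. There is $c_0>0$ such that
\[
|\xi(t)-\xi_Y(t)|\le(\log T)^{1/2+\delta}Y^{1/2-\s}
\]
for all $t\in[-2T,2T]$ outside a set of measure at most $T^{1-c_0}$.
\end{lemma}

\begin{proof}
By \cite[Lemma 4.1]{EIM} for $m=0$, and by Inoue's inequality quoted in the
proof of \cite[Lemma 5.1]{EIM} for $m\ge1$,
\[
\EE_U|\xi-\xi_Y|^{2j}\ll(CjY^{1-2\s})^j+(Cj^{2m+4})^jU^{-c}
\qquad(3\le Y\le U^{1/(135j)}).
\]
Take $\sqrt T\le U\le T$ and $j=\lfloor c'k\rfloor$ with $c'$ small. Since
$(\log T)^j=T^{c'+o(1)}$, Chebyshev's inequality bounds the exceptional
proportion of $[U,2U]$ by $T^{-2\delta c'+o(1)}+T^{-c/4}$. Now sum dyadically.
For negative $t$, replace $\alpha$ by $-\alpha$.
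\end{proof}

\section{\textbf{A positivity principle}}\label{S3}

Let $d\mu=(2/T)\max(0,1-2|t|/T)\,dt$. This is a probability measure with
\[
\mu\le4\PP_T^*,\qquad
\hat\mu(x)=\int e^{ixt}d\mu(t)=\Bigl(\frac{\sin(Tx/4)}{Tx/4}\Bigr)^2\ge0.
\]
We use the following elementary fact. If $\nu$ is a probability measure,
$g\le M$ and $\int g\,d\nu\ge0$, then
\begin{equation}\label{markov}
\nu(g\ge-1)\ge\frac1{M+1}.
\end{equation}

\begin{proposition}\label{pos}
There is $c_1>0$ with the following property. Let
$\log T\le y\le\ell\log T$ and $S=\sum_{p\le y}a_p$, and let $\kappa>0$
satisfy $\kappa S\le c_1\log T$. Put
\begin{equation}\label{Z}
Z=\sum_{v\in\ZZ^{\pi(y)}}\hat\mu(\Lambda(v))\prod_{p\le y}I_{v_p}(\kappa a_p).
\end{equation}
Then there is $x\le S$ such that
\[
\PP_T^*(\xi>x)\ge Z\exp\bigl(-\kappa x-O(k/\ell)\bigr).
\]
\end{proposition}

\begin{proof}
Let $H(t)=\sum_{p\le y}a_p\cos(t\log p)$, so that $Z=\int e^{\kappa H}d\mu$.
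All terms of \eqref{Z} are non-negative, and the term $v=0$ shows that
$Z\ge1$. The probability measure $d\nu=Z^{-1}e^{\kappa H}d\mu$ is even, and
its Fourier transform is non-negative. Hence, for every prime $p$,
\begin{equation}\label{signs}
0\le\int\cos(t\log p)\,d\nu\le1,\qquad\int\sin(t\log p)\,d\nu=0.
\end{equation}

Put $Y=(\log T)^{5/4}$, $h=-\alpha/\log y$,
$\alpha_p=\alpha(1-\log p/\log y)$, and
\[
G(t)=\sum_{p\le Y}a_p\cos(t\log p+\alpha_p).
\]
Lemma \ref{approx} with $\delta=(2\s-1)/16$ shows that
\begin{equation}\label{shift}
\xi(t+h)=G(t)+O\bigl(1+(\log T)^{1-\s-\delta}\bigr)=G(t)+O(S/\ell^2)
\end{equation}
for $|t|\le T/2$ outside a set of measure $T^{1-c_0}$. With $c_1=c_0/2$, this
set has $\nu$-measure at most $2e^{\kappa S}T^{-c_0}\le2T^{-c_0/2}$.

For $y<p\le Y$ we have $|\alpha_p|\le\pi/4$, so $\cos\alpha_p>0$. By
\eqref{signs},
\[
\int(G-H)\,d\nu\ge-\Delta,\qquad
\Delta=\sum_{p\le y}a_p(1-\cos\alpha_p),
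\]
and partial summation gives
$\Delta\ll\ell^{-2}\sum_{p\le y}a_p\log^2(y/p)\ll S/\ell^2$. Apply
\eqref{markov} to $G-H+\Delta\le(\log T)^2$ and use \eqref{shift}. We obtain
a set of $\nu$-measure at least $(\log T)^{-3}$ on which
\[
\xi(t+h)>H(t)-CS/\ell^2.
\]
Since $|H|\le S$, it has a subset $E$ with $\nu(E)\ge(\log T)^{-4}$ on which
$x_0\le H\le x_0+S/\ell^2$, for some $x_0\le S$. Put $x=x_0-CS/\ell^2$. Then
$\xi>x$ on $E+h\subset[-T,T]$, and
\[
\PP_T^*(E+h)\ge\tfrac14\mu(E)\ge
\tfrac14Ze^{-\kappa(x_0+S/\ell^2)}(\log T)^{-4}.
\]
As $\kappa S/\ell^2+\ell\ll k/\ell$, the proposition follows.
\end{proof}

\section{\textbf{Lower bounds: Proof of Theorem \ref{T1}}}\label{S4}

Fix $0<\delta<\gamma/4$. Take $\kappa=L^\s\kappa_0$ and $y=BL\log T$, where
$B$ is a large constant. By \eqref{pnt}, $\kappa S\ll B^{1-\s}Lk$. So
Proposition \ref{pos} applies for $1\le L\le c\ell$, with $c=c(B)$. Keeping
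only $v=0$ in \eqref{Z} and using \eqref{trunc}, we get
\[
\log Z\ge f(\kappa)-O(\kappa+B^{1-2\s}Lk).
\]
Here $\kappa=o(k)$. If $B$ is large in terms of $\delta$, we therefore obtain
a level $x$ with
\begin{equation}\label{key}
\PP_T^*(\xi>x)\ge F(\kappa)e^{-\kappa x-\delta Lk}\ge\Psi(x)e^{-\delta Lk}.
\end{equation}
The left-hand side is at most $1$, so $\kappa x\ge\gamma Lk/2$ by
\eqref{model}. Together with $x\le S$, this gives
\begin{equation}\label{level}
\tfrac12\gamma L^{1-\s}\tau_0\le x\ll_\delta L^{1-\s}\tau_0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
The mean value in (i) is at least
$e^{\kappa x}\PP_T^*(\xi>x)\ge F(\kappa)e^{-\delta Lk}$. By \eqref{model},
this proves (i) when $\delta$ is small.

For (ii), choose $L$ by $L^{1-\s}=\max(1,2/\gamma)\,\tau/\tau_0$. Then
$\tau\le x\ll_\delta\tau$ by \eqref{level}. Also
$-\log\Psi(x)\ge-\log\Psi(\tau)\gg Lk$, with a constant independent of
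$\delta$. So (ii) follows from \eqref{key} when $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The strictly concave function $\psi(u)=u-\beta u^{1/(1-\s)}$ has its maximum
at some $u_*>0$. Chernoff's inequality and \eqref{model} give
$\psi(u_*)\le\gamma$. Fix a small $\e>0$, choose $L$ by
$u_*L^{1-\s}\tau_0=(1+\e)\tau$, and write the level in \eqref{key} as
$x=uL^{1-\s}\tau_0$. By \eqref{level} the hypothesis applies to $x$.
Comparing it with the first inequality of \eqref{key}, we find
\[
\psi(u)\ge\gamma-\delta-o(1)\ge\psi(u_*)-\delta-o(1).
\]
For small $\delta$ this forces $\tau\le x\le(1+2\e)\tau$. Then \eqref{key}
and \eqref{model} give $\PP_T^*(\xi>\tau)\ge\Psi(\tau)^{1+O(\e)}$.
\end{proof}

\section{\textbf{Moment-generating functions with off-diagonal terms}}
\label{S5}

In this section we assume (A) and take $Y=(\log T)^{12/(2\s-1)}$.

\begin{proposition}\label{mgf}
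Fix $K\ge1$. There is a set $\G\subset[T,2T]$ with
$\PP_T(\G)\ge1-e^{-Kk}$ such that, for $s=\kappa+iu$ with $\kappa\ge0$ and
$|s|\le K\kappa_0$,
\[
\EE_T\bigl[\mathbf 1_\G e^{s\xi_Y}\bigr]
=F(s)+O\bigl(F(\kappa)(\log T)^{-4}\bigr).
\]
\end{proposition}

By \cite[Lemma 3.5]{EIM} we have, for $|s|\le2K\kappa_0$,
\begin{equation}\label{FY}
\EE\,e^{s\xi_Y}=F(s)+O\bigl(F(\kappa)(\log T)^{-4}\bigr).
\end{equation}

\subsection{Preliminaries for Proposition \ref{mgf}}

Let $y=B\log T$, where $B\ge2$ is a constant. Vectors $v$ run over
$\ZZ^{\pi(y)}$, and $|v|=\sum|v_p|$.

\begin{lemma}\label{count}
Fix $B'$. The number of $v$ with $|v|\le B'k$ and with $\Lambda(v)$ in a given
interval of length $2T^{-1/2}$ is $e^{o(k)}$, uniformly in the interval.
\end{lemma}

\begin{proof}
Fix a large $M$. At most $B'k/M$ coordinates of $v$ exceed $M$ in absolute
value. Their positions and values can be chosen in at most
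\[
\sum_{j\le B'k/M}2^j\binom{\pi(y)}{j}\binom{\lfloor B'k\rfloor}{j}
\le\exp\Bigl(O_{B,B'}\Bigl(\frac{k\log M}M\Bigr)\Bigr)
\]
ways. Fix such a choice, and let $v^*$ be the corresponding solution with the
least value of $\Lambda$. Put $N=\prod_{p\le y}p^{2M}\le T^{3MB}$. The numbers
$Ne^{\Lambda(v-v^*)}$ are distinct divisors of $N^2$ in
$[N,N+3NT^{-1/2}]$. So there are at most $D(y;2M,1/(7MB))=e^{o(k)}$ of them.
Finally let $M\to\infty$.
\end{proof}

Put $H_0=\sum_{p\le y}\phi_p(\theta_p)$ and expand
$e^{sH_0}=\sum_vc_v(s)e^{i\langle v,\theta\rangle}$. Let
$F_0(\kappa)=\EE\,e^{\kappa H_0}$. Each $\phi_p$ has mean zero, so Jensen's
inequality and \eqref{FY} give $1\le F_0(\kappa)\le2F(\kappa)$ for
$0\le\kappa\le2K\kappa_0$.

\begin{lemma}\label{coef}
Let $\kappa\ge0$ and $|s|\le2K\kappa_0$.
\begin{enumerate}
\item[(i)] There is $c_2\in(0,1)$, depending on $K$ but not on $B$, such that
$|c_v(s)|\le e^{-c_2k}F_0(\kappa)$ whenever $|v|\ge k/4$.
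\item[(ii)] We have $\sum_v|c_v(s)|\le e^{O_{K,B}(k)}F_0(\kappa)$. For some
$B'=B'(K,B)$, we have $\sum_{|v|>B'k}|c_v(s)|\le e^{-k}F_0(\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $c_v(s)=\prod_pc_{p,v_p}(s)$, where
\[
c_{p,n}(s)=\frac1{2\pi}\int_0^{2\pi}e^{s\phi_p(\theta)-in\theta}d\theta,
\qquad|c_{p,n}(s)|\le c_{p,0}(\kappa).
\]
The first two derivatives of $\phi_p$ are $O(a_p)$ for
$|\Im\theta|\le1/10$, and $\phi_p$ is real on the real axis. So, for real
$\theta$ and $0<r\le1/10$,
\[
\Re\bigl(s\phi_p(\theta\pm ir)\bigr)
=\kappa\phi_p(\theta)+O\bigl((|u|r+|s|r^2)a_p\bigr).
\]
Shifting the contour for each $p$ with $v_p\ne0$, we obtain
\begin{equation}\label{contour}
|c_v(s)|\le F_0(\kappa)
\exp\Bigl(-r|v|+C(|u|r+|s|r^2)\sum_{v_p\ne0}a_p\Bigr).
\end{equation}
Taking $r=1/10$ and using \eqref{pnt} and $\sum_ve^{-|v|/20}=e^{O_B(k)}$
proves (ii).

Let $|v|\ge k/4$. Since $a_p\le1/\kappa_0$ for $p>\log T$,
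\[
\sum_{v_p\ne0}a_p\ll\tau_0+|v|/\kappa_0\ll|v|/\kappa_0.
\]
Suppose that $|u|\le c\kappa_0$, with $c$ small. Then \eqref{contour} with
$r=c/K$ gives $|c_v(s)|\le F_0(\kappa)e^{-r|v|/2}$, as required.

Suppose instead that $|u|>c\kappa_0$. For $\log T<p\le2\log T$ we have
$s\phi_p(\theta)=z_p\cos(\theta-\alpha)+o(1)$, where $z_p=sa_p$ lies in the
compact set $\{|z|\le2K,\ |\Im z|\ge c/3\}$. On this set
$|I_n(z)|<I_0(\Re z)$, because $\Im z\cos\theta-n\theta$ is not constant.
Also $I_n(z)\to0$ uniformly as $|n|\to\infty$. By compactness,
$|c_{p,n}(s)|\le(1-c')c_{p,0}(\kappa)$ for all $n$, with $c'=c'(K)>0$. There
are $\gg k$ such primes, and (i) follows.
\end{proof}

\subsection{Proof of Proposition \ref{mgf}}

Put $\delta=B^{-(2\s-1)/4}$. We shall take $B$ large in terms of $K$. Write
$\xi_Y=H_0+H_1+\dots+H_I$, where $H_i$ is the sum over the primes $p\le Y$ in
$(2^{i-1}y,2^iy]$ and $I\ll\ell$. Define
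\[
J_i=\Bigl\lfloor\frac{\delta k}{i^3}\Bigr\rfloor,\qquad
E=\prod_{i=1}^I\sum_{j\le J_i}\frac{(sH_i)^j}{j!},\qquad
\G=\bigcap_{i=1}^I\Bigl\{|H_i|\le\frac{J_i}{10K\kappa_0}\Bigr\}.
\]
For $|z|\le J/10$ we have $\sum_{j\le J}z^j/j!=e^z(1+O(e^{-J}))$. Hence
\begin{equation}\label{taylor}
e^{sH_0}E=e^{s\xi_Y}\bigl(1+O(e^{-\sqrt k})\bigr)\qquad\text{on }\G.
\end{equation}

\emph{The complement of $\G$.}
Take $j=\lfloor ck\rfloor$ with $c$ so small that $Y^j\le\sqrt T$. By
\cite[Lemma 2.3]{EIM}, the $2j$-th moment of a sum $\sum a_pe^{i\theta_p}$
over primes up to $Y$ is $O(j!(\sum a_p^2)^j)$, both in $t$ and in the model.
Higher prime powers contribute $O(1)$ to $H_i$. By \eqref{pnt}, the $i$-th
condition in $\G$ fails with probability at most
\[
\bigl(CK^2i^6\delta^{-2}(2^iB)^{1-2\s}\bigr)^j\le(C'K^2\delta^2)^j.
\]
Thus, for any prescribed $K'$ and all sufficiently large $B$,
\begin{equation}\label{bad}
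\PP_T(\G^c)+\PP(\G^c)\le e^{-K'k}.
\end{equation}

\emph{The polynomial $E$.}
Let $\|\cdot\|$ be the sum of the absolute values of the Fourier coefficients.
By \eqref{pnt}, $\|sH_i\|\le x_i:=CK2^iBk$. Therefore
\begin{equation}\label{norm}
\|E\|\le\prod_i(ex_i/J_i)^{J_i}\le\exp\bigl(O(\delta k\log(KB))\bigr)
\le e^{c_2k/4}
\end{equation}
for large $B$. As a function of $t$, the polynomial $E$ has frequencies
$\log(a/b)$, where $a,b$ are coprime and composed of primes greater than $y$.
For large $B$ they satisfy $ab\le Y^{2\delta k}\le T^{1/10}$.

\emph{The mean value.}
Integrate $e^{sH_0}E$ term by term. Up to sign, the frequencies are
$\Lambda(v)+\log(a/b)$. The only one that vanishes has $v=0$ and $a=b=1$, and
it gives $\EE[e^{sH_0}E]$. By Lemma \ref{coef}(ii), the frequencies of
absolute value greater than $T^{-1/2}$ contribute
$O(T^{-1/2+o(1)}F_0(\kappa))$.

Any other frequency is the logarithm of a rational number whose numerator or
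denominator is at least $T^{1/2}$. Hence $y^{|v|}T^{1/10}\ge T^{1/2}$, and so
$|v|\ge k/4$. For fixed $a/b$, Lemmas \ref{count} and \ref{coef} bound the sum
of $|c_v(s)|$ over such $v$ by $e^{-c_2k+o(k)}F_0(\kappa)$. With
\eqref{norm}, we conclude that
\begin{equation}\label{mean}
\EE_T[e^{sH_0}E]=\EE[e^{sH_0}E]+O\bigl(e^{-c_2k/2}F(\kappa)\bigr).
\end{equation}
The same argument with $2\kappa$ and $1$ in place of $s$ and $E$ gives
\[
\EE_Te^{2\kappa H_0}\le2F_0(2\kappa)\le4F(2\kappa)\le e^{O_K(k)},
\]
where the last constant does not depend on $B$.

Choose $K'\ge K$ large in terms of this constant. By the Cauchy--Schwarz
inequality, \eqref{bad} and \eqref{norm}, the set $\G^c$ contributes
$O(e^{-k})$ to each side of \eqref{mean} and to $\EE\,e^{s\xi_Y}$. Using
\eqref{taylor} in the model, we obtain
\[
\EE_T[\mathbf 1_\G e^{sH_0}E]
=\EE\,e^{s\xi_Y}+O\bigl(e^{-\sqrt k}F(\kappa)\bigr).
\]
The case $s=\kappa$ and \eqref{taylor} show that
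$\EE_T[\mathbf 1_\G e^{\kappa\xi_Y}]\ll F(\kappa)$. So, for every $s$, we may
apply \eqref{taylor} on the left with the same error. The proposition now
follows from \eqref{FY}. \qed

\section{\textbf{The divisor criterion: Proof of Theorem \ref{T2}}}\label{S6}

Clearly (B) implies (C).

\subsection{(A) implies (B)}

Let $\tau_0/K\le\tau\le K\tau_0$ and $f'(\kappa)=\tau$. Apply Proposition
\ref{mgf} with a constant $K_1$ that is large in terms of $K$, and put
$U=K_1\kappa_0/2\ge\kappa$. By Lemma \ref{approx}, we have
$|\xi-\xi_Y|\le(\log T)^{-5}$ outside a set of $\PP_T$-measure $T^{-c_0}$.
Since $\Psi(\tau)\ge e^{-O_K(k)}$, this set and $\G^c$ have measure
$o(\Psi(\tau))$. It therefore suffices to estimate
\[
\PP_T(\G\cap\{\xi_Y>\tau'\})
=e^{-\kappa\tau'}\EE_T\bigl[\mathbf 1_\G e^{\kappa\xi_Y}g(\xi_Y-\tau')\bigr]
\]
for $\tau'=\tau\pm(\log T)^{-5}$, where $g(x)=e^{-\kappa x}\mathbf 1_{x>0}$.

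The function $g$ has total variation $2$. The Beurling--Selberg construction
\cite{Va} gives integrable functions $g^-\le g\le g^+$ with Fourier
transforms supported in $[-U,U]$ and $\int(g^+-g^-)\ll1/U$. These transforms
are $O(1/\kappa)$. Fourier inversion and Proposition \ref{mgf} give
\[
\EE_T\bigl[\mathbf 1_\G e^{\kappa\xi_Y}g^\pm(\xi_Y-\tau')\bigr]
=\EE\bigl[e^{\kappa\xi(X)}g^\pm(\xi(X)-\tau')\bigr]
+O\Bigl(\frac{UF(\kappa)}{\kappa(\log T)^4}\Bigr).
\]
By the density bound after \eqref{saddle}, replacing $g^\pm$ by $g$ on the
right costs $O(F(\kappa)/(U\sqrt{f''(\kappa)}))$. That bound and
\eqref{saddle} also give $\Psi(\tau')\sim\Psi(\tau)$. Using \eqref{saddle}
again, we arrive at
\[
\PP_T(\xi>\tau)=\Psi(\tau)\bigl(1+O(\kappa/U)+o(1)\bigr).
\]
Since $\kappa/U\ll_K1/K_1$ and $K_1$ is arbitrary, (B) follows.

\subsection{(C) implies (A)}

The bound in (C) also holds for $\PP_T^*$. Indeed, $\xi$ is even almost
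everywhere, and the range $|t|\le T\exp(-k\sqrt\ell)$ is negligible. On the
remaining dyadic intervals, $\tau_0$ changes by a factor $1+o(1)$.

Suppose that (A) fails. Then there are $M,\e,\delta>0$ and arbitrarily large
$z$ with $D(z;M,\e)\ge e^{\delta\pi(z)}$. Put $N=\prod_{p\le z}p^M$ and
$T=N^\e$, so that $z\asymp\log T$ and $\pi(z)\asymp k$. Write the divisors
counted by $D$ as $Ne^{\Lambda(v)}$. This gives at least $e^{\delta\pi(z)}$
vectors $v$, supported on $p\le z$, with $|v_p|\le M$ and
$0\le\Lambda(v)\le1/T$. Each has $\hat\mu(\Lambda(v))\ge1/2$.

For fixed $n$ we have $I_n(u)/I_0(u)\to1$ as $u\to\infty$. So we can take
$\kappa=K\kappa_0$ with a constant $K$ so large that
\[
I_n(\kappa a_p)\ge e^{-\delta/2}I_0(\kappa a_p)\qquad(|n|\le M,\ p\le z).
\]
Next take $y=B\log T\ge z$, with $B$ large in terms of the preceding
constants. By \eqref{Z}, \eqref{trunc} and \eqref{pnt},
\[
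Z\ge\tfrac12e^{\delta\pi(z)/2}\prod_{p\le y}I_0(\kappa a_p)
\ge e^{\delta\pi(z)/3}F(\kappa).
\]
Proposition \ref{pos} supplies $x\ll\tau_0$ with
\[
\PP_T^*(\xi>x)\ge e^{\delta\pi(z)/4}F(\kappa)e^{-\kappa x}
\ge e^{\delta\pi(z)/4}\Psi(x).
\]
The first inequality forces $\kappa x\ge f(\kappa)$, so $x\asymp\tau_0$ and
$-\log\Psi(x)\ll k$. This contradicts (C). \qed

\section{\textbf{Perturbed primes: Proof of Theorem \ref{T3}}}\label{S7}

\begin{lemma}\label{expander}
Let $i,j\ge1$, $n\le2^{i+j}$, $b=2i+2$ and $d=6b2^j$. There is a $d\times n$
matrix of non-negative integers, with all column sums $b$, in which every set
of at most $2^j$ columns is linearly independent.
\end{lemma}

\begin{proof}
Let each column pick $b$ rows independently and uniformly, and let the entries
count the picks. A minimal dependent set of $q$ columns picks no row exactly
once. So its picks lie in a set of $r=bq/2$ rows. The probability that this
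happens for some $q\le2^j$ is at most
\[
\sum_{q\le2^j}\binom nq\binom dr\Bigl(\frac rd\Bigr)^{2r}
\le\sum_{q\le2^j}\Bigl(\frac{e2^{i+j}}q
\Bigl(\frac q{2^{j+2}}\Bigr)^{b/2}\Bigr)^q
\le\sum_{q\ge1}\Bigl(\frac e8\Bigr)^q<1.\qedhere
\]
\end{proof}

\subsection{The construction}

For $j\ge j_0(\delta)$ and $1\le i\le\sqrt j$, choose a block
$\mathcal B_{i,j}$ of $\lfloor2^{i+j}/(2i^2)\rfloor$ primes whose indices in
the sequence of primes lie in $(2^{i+j},2^{i+j+1}]$. Since
$\sum1/(2i^2)<1$, the blocks can be taken disjoint. Attach to each block a
matrix $(A_{r,p})$ from Lemma \ref{expander}, and put $Q_j=\exp(2^j)$ and
$T_j=\exp(2j2^j)$. For $p\in\mathcal B_{i,j}$ define
\[
\lambda_p=\sum_{r=0}^dA_{r,p}\vartheta_r+\omega_p,\qquad
\vartheta_0=\frac1{Q_j},\qquad A_{0,p}=\lfloor Q_j\log p\rfloor.
\]
Here $\vartheta_1,\dots,\vartheta_d$ are uniform in $[0,1/Q_j]$ and the
$\omega_p$ are uniform in $[0,T_j^{-2}]$. All these variables are
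independent, and each block has its own. Outside the blocks put
$\lambda_p=\log p$. In a block we have $p=2^{j(1+o(1))}$, so
\[
|\lambda_p-\log p|\le(b+2)/Q_j\le p/Q_j\le\exp(-p^{1-\delta}).
\]

\subsection{Proof of (i)}

Let $v\ne0$, $R=R(v)$ and $\Lambda'=\sum v_p\lambda_p$. For a small $c>0$, we
bound the probability that $|\Lambda'|<\Delta:=cR^{-8}\min(1,|\Lambda(v)|)$.
We may assume that the support of $v$ meets a block. Take such a block
$\mathcal B_{i,j}$ with $j$ minimal. Then $|\Lambda'-\Lambda(v)|\le R/Q_j$, so
we may also assume that $|\Lambda(v)|\le2R/Q_j$.

Suppose that $v$ has at most $2^j$ non-zero coordinates in this block. Then
some $\vartheta_r$ with $r\ge1$ occurs in $\Lambda'$ with a non-zero integer
coefficient. The probability is thus at most $2\Delta Q_j\le4cR^{-7}$.
Otherwise $R\ge2^{j2^j}$, so $T_j^2\le R^6$. Using one of the $\omega_p$, we
bound the probability by $2\Delta T_j^2\le2cR^{-2}$.

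Finally, $\sum_vR(v)^{-2}=\prod_p(1+2\zeta(2)p^{-2})$ is finite. So for small
$c$ there is an outcome with $|\Lambda'|\ge\Delta$ for all $v\ne0$. We fix
such an outcome.

\subsection{Proof of (ii)}

Take $Y=(\log T)^A$ with $A$ large, and put
\[
G(t)=\sum_{p\le Y}e^{-\s\lambda_p}\lambda_p^{-m}\cos(t\lambda_p).
\]
For $|t|\le T$, a prime $p>Y$ contributes $O(T\exp(-p^{1-\delta}))$ to
$\te_{m,\lambda}-\te_m$. Hence Lemma \ref{approx} gives
$\Re\te_{m,\lambda}(\s+it)=G(t)+O(1)$ outside a set of measure $T^{1-c_0}$.

Choose $j$ with $2^{j-1}<k\le2^j$. Then $j\asymp\ell$ and $T\le T_j$. The
primes of $\mathcal B_{i,j}$ have size $\asymp2^i\log T$, so
\[
\sum_{p\in\mathcal B_{i,j}}e^{-\s\lambda_p}\lambda_p^{-m}
\gg i^{-2}2^{i(1-\s)}\tau_0.
\]
This sum exceeds $4\tau$ for some $i\ll\log(\tau/\tau_0)$, and such an $i$ is
at most $\sqrt j$. For this block put $\rho_0=1-Q_j^{-2}$ and
$\rho_r=1-1/(4b)$ for $1\le r\le d$. Define
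\[
w(t)=\prod_{r=0}^d\sum_{n\in\ZZ}\rho_r^{|n|}\cos(n\vartheta_rt),\qquad
d\nu=\frac{w\,d\mu}{\int w\,d\mu}.
\]
The weight $w$ is a product of Poisson kernels. Thus
\[
0<w\le2Q_j^2(8b)^d\le\exp(O(ki^2)),\qquad\int w\,d\mu\ge1,
\]
and the Fourier transform of $\nu$ is non-negative.

Shifting the index $n$ by $A_{r,p}$ multiplies the coefficient
$\rho_r^{|n|}$ by at least $\rho_r^{A_{r,p}}$. Since $\hat\mu\ge0$ and
$|t\omega_p|\le1/T$, it follows that
\[
\int\cos(t\lambda_p)\,d\nu\ge\prod_{r=0}^d\rho_r^{A_{r,p}}-\frac1T\ge\frac12
\qquad(p\in\mathcal B_{i,j}).
\]
For all other primes this integral is non-negative, so
$\int G\,d\nu\ge2\tau$. By \eqref{markov}, $G\ge2\tau-1$ on a set of
$\nu$-measure at least $(\log T)^{-O(1)}$. The bounds for $w$ show that this
set has $\PP_T^*$-measure at least $\exp(-O(ki^2))$. Since $ki^2=o(\log T)$,
the exceptional set of measure $T^{1-c_0}$ is negligible. This proves (ii).
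\qed

\end{document}
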